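\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\thetahat}{\widehat{\theta}}
\newcommand{\Thetahat}{\widehat{\Theta}}
\newcommand{\uhat}{\widehat{u}}
\newcommand{\vhat}{\widehat{v}}

\begin{document}

\begin{center}
{\LARGE\bf Why do coordinate-separable M-estimators predict slowly?\\[3pt]
A proof by exchange}

\vspace{.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhang, Wainwright and Jordan showed that, on a suitable design, least
squares with any coordinate-separable penalty has a local minimum with
prediction error of order at least $1/\sqrt n$, even for a two-sparse
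signal and an oracle choice of the regularization weight. We give a short
proof of this theorem, for the same range of parameters and with the same
conclusion for convex penalties. We minimize the cost over a half-space.
Either the minimizer is a local minimum that misses the signal, or moving
one coefficient to a cheaper coordinate shows that a global minimum fits
the noise. The move cannot increase the penalty, so neither the size of the
penalty nor the regularization weight has to be estimated. The argument
uses no symmetry or monotonicity of the penalty, and it also yields a factor
$\sqrt{\log n}$ that matches the Lasso upper bound when the dimension is
polynomial in $n$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Sparse prediction is a basic example of a problem in which the estimators
used in practice can fall well short of the minimax risk. The purpose of
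this paper is to give a short and elementary proof of this shortfall for
least squares with a separable penalty.

We observe a fixed matrix $X\in\R^{n\times d}$ and a response
\begin{align}
y = X\theta^*+w, \qquad w\sim N(0,\sigma^2 I_n),
\end{align}
and we measure the quality of a vector $\theta$ by its prediction error
$\frac1n\|X(\theta-\theta^*)\|_2^2$. If $\theta^*$ has at most $k$ nonzero
entries, exhaustive search over supports has error of order at most
$\sigma^2k\log(d)/n$ on every design~\cite{BTW07,RWY11}. The Lasso is much
easier to compute. However, if we know only that the columns are normalized
and that $\|\theta^*\|_1\le R$, its guarantee is the ``slow'' rate
\begin{align}\label{eq:slow}
\sigma R\sqrt{\frac{\log d}{n}};
\end{align}
see, for instance, the book~\cite{BvdG11}.

\subsection{Lower bounds for the Lasso}

Cand\`es and Plan~\cite{CP09} exhibited a design on which the Lasso with
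its standard tuning predicts poorly. Foygel and Srebro~\cite{FS11} and
Dalalyan et al.~\cite{DHL17} gave examples in which changing the tuning
parameter does not restore the fast rate. Bellec~\cite{Bel18} and van de
Geer~\cite{vdG18} proved lower bounds on general designs in terms of
compatibility constants. Bellec also quantified, for seminorm penalties, the
two effects that appear below: a weak penalty fits noise, and a strong one
causes bias. Pathak and Ma~\cite{PM24} showed that diagonal designs make the
oracle-tuned Lasso suboptimal for $\ell_2$-estimation. None of these results
covers arbitrary nonconvex penalties that vary with the coordinate.

\subsection{The lower bound for separable penalties}\label{sec:earlier}

That case was settled by Zhang, Wainwright and
Jordan~\cite[Theorem~1]{ZWJ17}, whose proof is the only one we know.
Throughout, we refer to the arXiv version of their paper. Their design
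consists of orthogonal blocks, each with two nearly opposite columns, and
their signal sits in a block that is most heavily penalized at the scale
$\sigma/\sqrt n$. They show that some local minimum either stays near zero
in this block, and so misses the signal, or fits the noise in many other
blocks. We keep these ideas, as well as their way of averaging over the
blocks at the end.

To carry out this plan, they rank the blocks by a max--min of penalty values
and attach a penalty-dependent noise direction to each block. They then
treat two regimes of the regularization weight, on a common conditioning
event. For large weights, they bound the cost on the boundary of a square.
For small weights, they use a projection argument with a noise-dependent
competitor.\footnote{As printed in Appendix~B.2 of the arXiv version, this
step uses $\|a-b\|_2^2\ge\|b\|_2^2-\|a\|_2^2$, which fails for $a=b/2\ne0$,
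so it needs a repair. Our proof does not use it.} The first estimate uses
the symmetry of the penalty, and the second uses its monotonicity.

\subsection{Main results of this paper}

We replace the analysis of the two regimes by one exchange argument. We use
triangular blocks, so that bounding a \emph{single} coefficient from above
already forces the signal to be missed, and we minimize the cost under this
one constraint. If the constraint is slack, we have a bad local minimum. If
it is tight, the minimizer is paying for a coefficient of known size on the
most expensive coordinate. It could move that coefficient to any other block
at no extra penalty. Since it does not gain by doing so, it must already be
fitting the noise in those blocks where the move would help. Checking this
takes two scalar inequalities, displayed in~\eqref{eq:exchange}, and neither
involves the penalty or its weight.

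Section~\ref{sec:setup} defines the estimators, and Section~\ref{sec:main}
states the theorem and a logarithmic refinement. Section~\ref{sec:proofs}
contains the proofs, which use no result from the papers above.
Section~\ref{sec:discussion} comments on their scope.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and problem set-up}\label{sec:setup}

We write $\B_0(k)$ for the vectors in $\R^d$ with at most $k$ nonzero
entries, and $\B_1(R)$ for the $\ell_1$-ball of radius $R$. A design is
\emph{column normalized} if each column has Euclidean norm at most
$\sqrt n$. For a weight $\lambda\ge0$, let $\Thetahat_\lambda$ be the set of
local minima of the cost
\begin{align}\label{eq:cost}
L(\theta;\lambda)=\frac1n\|y-X\theta\|_2^2+\lambda\rho(\theta),
\qquad\text{where}\quad \rho(\theta)=\sum_{i=1}^d\rho_i(\theta_i).
\end{align}
We call $\rho$ a \emph{coordinate-separable penalty} if each
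$\rho_i:\R\to[0,\infty)$ is lower semicontinuous and vanishes at zero.
Examples include the ridge, bridge, weighted Lasso, SCAD, MCP and $\ell_0$
penalties.

The paper~\cite{ZWJ17} also requires each $\rho_i$ to be even, and
nondecreasing on $[0,\infty)$. We need neither condition. Lower
semicontinuity serves only to ensure that minima are attained. The proof
in~\cite{ZWJ17} assumes attainment tacitly when it selects minimizers, and
the statement itself needs such an assumption, since otherwise
$\Thetahat_\lambda$ can be empty (Appendix~\ref{app:existence}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

\subsection{The general lower bound}

The following is the theorem of Zhang, Wainwright and Jordan, stated for the
class of penalties just defined.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ with the following property. Let
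$d\ge n\ge4$, $k\ge2$, $\sigma>0$ and $R\ge8\sigma/\sqrt n$. Then there is a
column normalized $X\in\R^{n\times d}$ for which every coordinate-separable
penalty satisfies
\begin{subequations}
\begin{align}\label{eq:main}
\sup_{\theta^*\in\B_0(k)\cap\B_1(R)}
\E\Big[\inf_{\lambda\ge0}\,\sup_{\theta\in\Thetahat_\lambda}
\frac1n\|X(\theta-\theta^*)\|_2^2\Big]
\ge c\min\Big\{\sigma^2,\frac{\sigma R}{\sqrt n}\Big\},
\end{align}
and every convex coordinate-separable penalty satisfies
\begin{align}\label{eq:convex}
\sup_{\theta^*\in\B_0(k)\cap\B_1(R)}
\E\Big[\inf_{\lambda\ge0}\,\inf_{\theta\in\Thetahat_\lambda}
\frac1n\|X(\theta-\theta^*)\|_2^2\Big]
\ge c\min\Big\{\sigma^2,\frac{\sigma R}{\sqrt n}\Big\}.
\end{align}
\end{subequations}
\end{theorem}

The penalty may thus depend on the design, and the weight may depend on both
the data and $\theta^*$. The proof, in Section~\ref{sec:proof-main}, bounds
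the bracketed quantities pointwise by a measurable function of the noise.
The expectations can therefore be read as inner expectations if
measurability is a concern.

\subsection{The logarithmic factor}

As noted in~\cite{ZWJ17}, Theorem~\ref{thm:main} differs from the upper
bound~\eqref{eq:slow} by a factor $\sqrt{\log d}$. Changing one parameter of
our design gives a sharper bound.

\begin{corollary}\label{cor:log}
Theorem~\ref{thm:main} remains true, with another universal constant $c>0$,
when the right-hand sides of~\eqref{eq:main} and~\eqref{eq:convex} are
replaced by
\begin{align*}
c\min\bigg\{\sigma^2,\;R^2,\;
\sigma R\sqrt{\frac{\log(e+\sigma\sqrt n/R)}{n}}\bigg\}.
\end{align*}
\end{corollary}

For fixed $\sigma$ and $R$ and large $n$, this is of order
$\sigma R\sqrt{\log(n)/n}$, which matches~\eqref{eq:slow} when $d$ is
polynomial in $n$. The corollary is proved in Section~\ref{sec:proof-cor}
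and is not needed for the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Set $m=\lfloor n/2\rfloor$, $b=2\sigma/\sqrt n$ and $r=R/(2b)$. Our
assumptions give $r\ge2$ and $m-1\ge n/5$. Fix $\tau\in[1,r]$; the theorem
uses only $\tau=1$. With $\varepsilon=\sqrt{\tau/r}\le1$, define
\begin{align}\label{eq:design}
X=\frac{\sqrt n}{2}
\begin{bmatrix} I_m&-I_m\\ \varepsilon I_m&0\end{bmatrix},
\end{align}
padded with zeros to size $n\times d$. This matrix is column normalized.
Given the penalty, choose
\begin{align*}
j\in\arg\max_{1\le i\le m}\rho_i(b)
\qquad\text{and}\qquad
\theta^*=\frac R2(e_j+e_{m+j})\in\B_0(2)\cap\B_1(R).
\end{align*}

For $1\le i\le m$, we write $(\theta_i,\theta_{m+i})=b\,(u_i,v_i)$ and call
this pair \emph{block} $i$. We also write
$(w_i,w_{m+i})=\sigma(\xi_i,\eta_i)$, so that the $\xi_i$ and $\eta_i$ are
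independent standard Gaussians. Block $i$ contributes
\begin{align}\label{eq:block}
(\xi_i-u_i+v_i)^2+(z_i-\varepsilon u_i)^2,
\qquad\text{where}\quad z_i=\eta_i+\varepsilon r\,\mathbf 1\{i=j\},
\end{align}
to the residual sum of squares $\|y-X\theta\|_2^2/\sigma^2$. In the same
units, the error is
\begin{align}\label{eq:error}
D(\theta):=\frac{\|X(\theta-\theta^*)\|_2^2}{\sigma^2}
=\|u-v\|_2^2+\varepsilon^2\|u-re_j\|_2^2 .
\end{align}
Finally, let $S$ be the set of blocks $i\ne j$ for which
\begin{align}\label{eq:event}
|\xi_j|\le1,\qquad \eta_j\le0,\qquad \xi_i\ge5\tau,\qquad 0\le\eta_i\le1.
\end{align}

\begin{lemma}\label{lem:exchange}
For every noise vector and every $\lambda\ge0$, there is a local minimum
$\theta\in\Thetahat_\lambda$ with $D(\theta)\ge\frac14\min\{\tau r,|S|\}$.
\end{lemma}

We first deduce the theorem and then prove the lemma. Take $\tau=1$. The
event~\eqref{eq:event} has a probability $p>0$ that is a numerical constant,
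so $\E|S|=(m-1)p\ge pn/5$. Since $|S|\le n$, we have
$\min\{r,|S|\}\ge|S|\min\{r/n,1\}$. The set $S$ does not depend on
$\lambda$, so the left-hand side of~\eqref{eq:main} is at least
\begin{align*}
\frac{\sigma^2}{4n}\,\E\min\{r,|S|\}
\;\ge\;\frac{p\sigma^2}{20}\min\Big\{\frac rn,1\Big\}
\;\ge\;\frac p{80}\min\Big\{\frac{\sigma R}{\sqrt n},\sigma^2\Big\}.
\end{align*}

If $\rho$ is convex, then all local minima are global. They also share the
same fitted vector $X\theta$, since otherwise the midpoint of two of them
would have strictly smaller cost (a standard observation; cf.~\cite{Tib13}).
The left-hand sides of~\eqref{eq:main} and~\eqref{eq:convex} are therefore
equal. \qed

\paragraph{Proof of Lemma~\ref{lem:exchange}:}
The coordinates beyond $2m$ affect only their own penalties, which are
minimized at zero, so we set them to zero. Up to a constant, the cost is
then a sum of one function per block. Each of these functions is lower
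semicontinuous, and it is coercive by~\eqref{eq:block}. Hence the cost has a
minimizer $\thetahat$ over the closed half-space $H=\{u_j\le1\}$. Denote its
blocks by $(\uhat_i,\vhat_i)$.

If $\uhat_j<1$, then $\thetahat$ is interior to $H$ and so belongs to
$\Thetahat_\lambda$. By~\eqref{eq:error} and $r\ge2$, it satisfies
$D(\thetahat)\ge\varepsilon^2(r-1)^2\ge\tau r/4$, as required.

If $\uhat_j=1$, we claim that $\uhat_i-\vhat_i>1/2$ for all $i\in S$.
Suppose that this fails for some $i\in S$, and make the following exchange:
\begin{center}
\emph{replace block $j$ by $(0,0)$, and block $i$ by $(1,0)$.}
\end{center}
The new point lies in $H$. Its penalty is no larger, because the two blocks
contributed at least $\rho_j(b)$ and now contribute $\rho_i(b)\le\rho_j(b)$.
By~\eqref{eq:block} and~\eqref{eq:event}, the residual sums of squares of
the two blocks increase by at most
\begin{subequations}\label{eq:exchange}
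\begin{align}
\text{block $j$:}\qquad&
\xi_j^2+z_j^2-(z_j-\varepsilon)^2
\;\le\;1+2\varepsilon z_j\;\le\;1+2\tau,\\
\text{block $i$:}\qquad&
(\xi_i-1)^2+(\eta_i-\varepsilon)^2-(\xi_i-\tfrac12)^2
\;\le\;\tfrac74-\xi_i\;\le\;\tfrac74-5\tau.
\end{align}
\end{subequations}
The total is at most $\frac{11}4-3\tau<0$. This contradicts the minimality
of $\thetahat$ and proves the claim.

The constraint defining $H$ involves only block $j$, so every other block of
$\thetahat$ minimizes its own cost over $\R^2$. Replacing block $j$ by an
unconstrained minimizer of its cost therefore gives a global minimum
$\theta\in\Thetahat_\lambda$. By~\eqref{eq:error} and the claim,
$D(\theta)\ge\sum_{i\in S}(\uhat_i-\vhat_i)^2\ge|S|/4$. \qed

\subsection{Proof of Corollary~\ref{cor:log}}\label{sec:proof-cor}

Let $\Lambda=\log(\sigma\sqrt n/R)$, so that $n=4re^{\Lambda}$. If
$\Lambda<21$, the logarithm in the corollary is at most $22$, and
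Theorem~\ref{thm:main} suffices. Otherwise, we use the
design~\eqref{eq:design} with $\tau=\min\{r,\sqrt{\Lambda/21}\}\in[1,r]$.
Then $n\ge4re^{21\tau^2}\ge80re^{18\tau^2}$.

Let $N$ count the blocks $i\ne j$ with $\xi_i\ge5\tau$ and
$0\le\eta_i\le1$. This variable is binomial. Bounding the Gaussian density
from below on $[5\tau,6\tau]$, we see that its mean satisfies
\begin{align*}
\mu\;\ge\;\frac n5\cdot\frac{\tau e^{-18\tau^2}}{\sqrt{2\pi}}\cdot\frac13
\;\ge\;\frac{n\tau e^{-18\tau^2}}{40}\;\ge\;2\tau r\;\ge\;4.
\end{align*}
Chebyshev's inequality gives $\Prob[N<\mu/4]\le16/(9\mu)<1/2$. The event
$\{|\xi_j|\le1,\ \eta_j\le0\}$ is independent of $N$, has probability at
least $1/3$, and implies $|S|=N$. Thus $|S|\ge\tau r/2$ with probability at
least $1/6$. By Lemma~\ref{lem:exchange}, the left-hand side
of~\eqref{eq:main} is at least
\begin{align*}
\frac{\sigma^2\tau r}{48n}
=\frac1{48}\min\bigg\{\frac{R^2}{16},\;
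\frac{\sigma R}{4}\sqrt{\frac{\Lambda}{21n}}\bigg\}.
\end{align*}
Since $\log(e+e^\Lambda)\le2\Lambda$, this is the stated bound. The convex
case again follows from uniqueness of the fitted vector. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec:discussion}

Within the class of Section~\ref{sec:setup}, the proof uses one fact about
the penalty: the index $j$ maximizes $\rho_i(b)$ over $i\le m$.
Lemma~\ref{lem:exchange} holds simultaneously for all penalties with this
property. In particular, if all coordinates share one penalty function, we
can fix $j=1$ and let the infimum in~\eqref{eq:main} range over that
function as well as over $\lambda$. This covers SCAD and MCP, whose shapes
change with $\lambda$, with all their parameters tuned by an oracle.

We have not revisited the other results of~\cite{ZWJ17}, which concern
restricted eigenvalues and randomly initialized local descent.
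Corollary~\ref{cor:log} also leaves a gap between $\log n$ and $\log d$ when
$d$ grows faster than any power of $n$, because our design uses at most $n$
columns. Finally, the theorem limits a class of estimators and does not show
that the instance is computationally hard. Kelner et al.~\cite{KKMR21} point
out that a change of basis repairs the Lasso on examples of this kind, and
they construct random designs on which no change of basis does.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of local minima}\label{app:existence}

Symmetry and monotonicity alone do not guarantee that local minima exist.
Take $\rho_i(t)=t^2+\mathbf 1\{|t|\ge1\}$ for all $i$, and let $\lambda>0$.
Sufficiently small perturbations of a point cannot increase the indicator
terms. A local minimum of~\eqref{eq:cost} is therefore a local minimum of
the ridge cost, and so equals the ridge solution. If that solution has a
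coordinate of modulus exactly one, shrinking this coordinate slightly
lowers~\eqref{eq:cost}, and hence $\Thetahat_\lambda=\emptyset$.

For any $X\ne0$ and any $\theta^*$, the ridge solution at $\lambda=1$ has a
coordinate of modulus greater than one with positive probability. The ridge
path is continuous and tends to zero as $\lambda\to\infty$, so on this event
$\Thetahat_\lambda$ is empty for some $\lambda$. The inner supremum
in~\eqref{eq:main} is then taken over the empty set. Passing to the lower
semicontinuous envelope of the penalty removes this defect, and
Theorem~\ref{thm:main} applies to the envelope.

\begin{thebibliography}{99}

\bibitem{Bel18}
P.~C. Bellec.
The noise barrier and the large signal bias of the Lasso and other convex
estimators. arXiv:1804.01230, 2018.

\bibitem{BvdG11}
P.~B\"uhlmann and S.~van de Geer.
\emph{Statistics for High-Dimensional Data}. Springer, 2011.

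\bibitem{BTW07}
F.~Bunea, A.~B. Tsybakov and M.~H. Wegkamp.
Aggregation for Gaussian regression.
\emph{Annals of Statistics}, 35(4), 2007.

\bibitem{CP09}
E.~J. Cand\`es and Y.~Plan.
Near-ideal model selection by $\ell_1$ minimization.
\emph{Annals of Statistics}, 37(5A), 2009.

\bibitem{DHL17}
A.~S. Dalalyan, M.~Hebiri and J.~Lederer.
On the prediction performance of the Lasso.
\emph{Bernoulli}, 23(1), 2017. arXiv:1402.1700.

\bibitem{FS11}
R.~Foygel and N.~Srebro.
Fast-rate and optimistic-rate error bounds for L1-regularized regression.
arXiv:1108.0373, 2011.

\bibitem{KKMR21}
J.~A. Kelner, F.~Koehler, R.~Meka and D.~Rohatgi.
On the power of preconditioning in sparse linear regression.
arXiv:2106.09207, 2021.

\bibitem{PM24}
R.~Pathak and C.~Ma.
On the design-dependent suboptimality of the Lasso.
arXiv:2402.00382, 2024.

\bibitem{RWY11}
G.~Raskutti, M.~J. Wainwright and B.~Yu.
Minimax rates of estimation for high-dimensional linear regression over
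$\ell_q$-balls.
\emph{IEEE Transactions on Information Theory}, 57(10), 2011.

\bibitem{Tib13}
R.~J. Tibshirani.
The lasso problem and uniqueness.
\emph{Electronic Journal of Statistics}, 7, 2013.

\bibitem{vdG18}
S.~van de Geer.
On tight bounds for the Lasso. arXiv:1804.00989, 2018.

\bibitem{ZWJ17}
Y.~Zhang, M.~J. Wainwright and M.~I. Jordan.
Optimal prediction for sparse linear models? Lower bounds for
coordinate-separable M-estimators. arXiv:1503.03188, 2015. Journal version:
\emph{Electronic Journal of Statistics}, 11(1):752--799, 2017.

\end{thebibliography}

\end{document}
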